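\documentclass[nofootinbib,onecolumn,a4paper,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Rea}{\,\mathrm{Re}\,}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Vacuum stability and the light Higgs bosons of the minimal SUSY $B-L$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The minimal supersymmetric $U(1)_{B-L}$ model has two light Higgs bosons, which can decay into right-handed sneutrinos. Whether the R-parity-conserving vacuum behind these predictions is the deepest one has so far been decided numerically, point by point. I treat the problem analytically, with all neutral scalars and with gauge kinetic mixing. At tree level, the vacuum of the constrained model is global if, in each generation, the two sneutrino masses and twice the heavy neutrino mass form a triangle. The converse holds up to explicit terms that vanish at $\tan\beta'=1$, and an exact criterion is also given. At one loop, to leading order in the limit of light Higgs bosons, the only further condition is a lower bound on the bilepton mass. Finally, I show that a Higgs decay into sneutrinos in a stable vacuum implies a mass sum rule and an upper bound on the rate.
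\end{abstract}

\maketitle

\section{Introduction}

Neutrino masses and dark matter both require physics beyond the standard model (SM). Gauging $B-L$ in the minimal supersymmetric standard model (MSSM) addresses them together. Anomaly cancellation brings in right-handed neutrinos, and R-parity survives if $B-L$ is broken by fields of lepton number two, the bileptons. This model is known as the BLSSM~\cite{KM,FS}. It contains a light bilepton scalar, which mixes with the SM-like Higgs boson through gauge kinetic mixing~\cite{OPS,AKM}, and its right-handed sneutrinos (R-sneutrinos) can be the dark matter~\cite{DM}. The collider signals of the model and its variants are still being studied~\cite{recent}.

Basso~\cite{Basso} surveyed the two light Higgs bosons in both mass orderings and singled out their decays into R-sneutrinos as characteristic of the model. These predictions assume that the sneutrinos have no vacuum expectation value (vev). Ref.~\cite{FS} used the sign of the sneutrino soft masses to test this. Camargo-Molina, O'Leary, Porod and Staub~\cite{CM} found all tree-level extrema of several thousand points by homotopy continuation, and showed that this test is neither necessary nor sufficient. They also found points at which loop corrections restore $B-L$. Ref.~\cite{Basso} concluded that no safe region can be identified. It left the vacua of its scans unchecked, expecting any unstable point to have a stable neighbour with similar phenomenology. To my knowledge, no analytic criterion has appeared since.

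Here I derive a safe region in closed form, a converse, the exact tree-level boundary, and the leading one-loop criterion. I then apply these results to the Higgs bosons. Their sneutrino decays are compatible with a stable vacuum only in a band of parameter space, outside which there are no stable neighbours.

The methods have well-known ancestors. They are the bounds on trilinear terms in the MSSM~\cite{CCB}, duality for quadratic minimisation under one quadratic constraint~\cite{More}, the loop expansion along a flat direction~\cite{GW}, and the Linde--Weinberg bound~\cite{LW}.

\section{The model}

I use the conventions of Refs.~\cite{Basso,OPS}. Throughout, ``stable'' means that no configuration of the neutral scalars lies below the input vacuum. Charged and coloured vevs are not considered, nor are tunnelling rates.

\subsection{Particle content and superpotential}

The bileptons $\eta,\bar\eta$, the R-sneutrinos $N_i$ and the L-sneutrinos $\tilde\nu_i$ have $U(1)_{B-L}$ charges $-1,1,\frac12,-\frac12$. The superpotential is
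\begin{equation}
W=W_{\rm MSSM}-\mu'\hat\eta\hat{\bar\eta}+\sum_{i=1}^3y_i\,\hat\eta\hat N_i^2 ,\qquad y_i>0 .
\end{equation}
The Dirac neutrino couplings, of order $10^{-6}$, and their trilinear terms are set to zero. The parameters are real, and the R-sneutrino soft masses $m_i^2$ and trilinears $y_iA_i$ are diagonal, as in the constrained model. All ten neutral fields are complex. Define
\begin{equation}
F=\sum_iy_iN_i^2,\quad T=\sum_iy_iA_iN_i^2,\quad \tau=4\sum_iy_i^2|N_i|^2,\quad t=\sum_i|N_i|^2,\quad \ell=\sum_i|\tilde\nu_i|^2 .
\end{equation}
With $H_{u,d}$ the neutral doublet components, the tree-level potential is
\begin{align}
V={}&(m_{H_d}^2+\mu^2)|H_d|^2+(m_{H_u}^2+\mu^2)|H_u|^2-2B_\mu\Rea(H_uH_d)+\tilde\nu^\dagger m_L^2\tilde\nu+\tfrac12D_Z^2+\tfrac12D_X^2\nonumber\\
&+(m_\eta^2+\mu'^2+\tau)|\eta|^2+m_{\bar\eta}^2|\bar\eta|^2-2B_{\mu'}\Rea(\eta\bar\eta)+|F-\mu'\bar\eta|^2+2\Rea(T\eta)+\sum_im_i^2|N_i|^2 .
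\end{align}

\subsection{Gauge kinetic mixing}

Let $g=g_{BL}$ and $g_Z^2=g_1^2+g_2^2$, and let $\bar g$ be the off-diagonal coupling in the triangular basis. Then
\begin{equation}
D_Z=\tfrac12g_Zh,\qquad D_X=\tfrac12\bar gh+g\left(|\bar\eta|^2-|\eta|^2+\tfrac12t-\tfrac12\ell\right),\qquad h=|H_u|^2-|H_d|^2-\ell .
\end{equation}
Unification gives $g=0.548$ and $\bar g\simeq-0.147$~\cite{Basso}. I assume only $g>0\ge\bar g$.

\subsection{Tadpole equations}

The input vacuum has $(H_u,H_d)=v(s_\beta,c_\beta)/\sqrt2$, $(\eta,\bar\eta)=v_x(s_{\beta'},c_{\beta'})/\sqrt2$ and no sneutrino vevs, where $s_x=\sin x$ and $c_x=\cos x$. I take $\tan\beta>1$ and $\tan\beta'\ge1$, and write
\begin{equation}
M_{Z'}=gv_x,\quad \eta_0=\frac{v_xs_{\beta'}}{\sqrt2},\quad h_0=-\tfrac12v^2c_{2\beta},\quad k=\cot\beta',\quad \epsilon=1-k^2,\quad \xi=\bar\eta-k\eta^* .
\end{equation}
The D-terms differ from their vacuum values $D^0$ by
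\begin{equation}
\Delta D_Z=\tfrac12g_Z(h-h_0),\qquad \Delta D_X=\tfrac12\bar g(h-h_0)+g\left(q-\tfrac12\ell\right),\qquad q=|\bar\eta|^2-|\eta|^2+\epsilon\eta_0^2+\tfrac12t .
\end{equation}
In $\frac12D^2=\frac12(\Delta D)^2+D^0D+{\rm const}$, the term $D^0D$ only shifts the soft masses. A hat marks the shifted values. In particular,
\begin{equation}\label{hats}
\hat m_{\bar\eta}^2=m_{\bar\eta}^2+\delta,\quad \hat m_\eta^2=m_\eta^2-\delta,\quad \hat m_i^2=m_i^2+\tfrac12\delta,\qquad \delta=\tfrac12M_{Z'}^2c_{2\beta'}+\tfrac12g\bar gh_0\le0 .
\end{equation}
In terms of the pseudoscalar masses $m_A^2=2B_\mu/s_{2\beta}$ and $m_{A'}^2=2B_{\mu'}/s_{2\beta'}$, the tadpole equations are
\begin{equation}\label{tad}
\hat m_{H_d}^2+\mu^2=m_A^2s_\beta^2,\quad \hat m_{H_u}^2+\mu^2=m_A^2c_\beta^2,\quad \hat m_{\bar\eta}^2+\mu'^2=P,\quad \hat m_\eta^2+\mu'^2=k^2P,
\end{equation}
where $P=m_{A'}^2s_{\beta'}^2$. They turn both Higgs mass terms into perfect squares. The potential measured from the input vacuum is therefore
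\begin{align}
\Delta V&=V_H+P|\xi|^2+\tau|\eta|^2+|F|^2+2\Rea(T\eta-\mu'F\bar\eta^*)+\sum_i\hat m_i^2|N_i|^2,\label{formA}\\
V_H&=m_A^2|s_\beta H_d-c_\beta H_u^*|^2+\tilde\nu^\dagger\hat m_L^2\tilde\nu+\tfrac12(\Delta D_Z)^2+\tfrac12(\Delta D_X)^2 .
\end{align}
Now substitute $\bar\eta^*=\xi^*+k\eta$ and set $X_i=A_i-k\mu'$. Completing the squares gives the exact identity
\begin{equation}\label{sos}
\Delta V=V_H+\hat m_{\bar\eta}^2|\xi|^2+|F-\mu'\xi|^2+\sum_i\left|2y_i\eta N_i+\tfrac12X_iN_i^*\right|^2+\sum_i\left(\hat m_i^2-\tfrac14X_i^2\right)|N_i|^2 .
\end{equation}

\subsection{The scalar sector}

Each generation contains a heavy neutrino and two real R-sneutrinos. Dropping the index $i$, their masses are
\begin{equation}\label{masses}
M=2y\eta_0,\qquad m_\pm^2=\hat m^2+M^2\pm M|X| .
\end{equation}
The lighter sneutrino is CP-even for $X<0$ and CP-odd for $X>0$. I assume that $m_A^2$, $m_{A'}^2$ and all squared sfermion masses are positive in the input vacuum. Then $V_H\ge0$, and eq.~(\ref{formA}) shows that any deeper tree-level configuration has $N\neq0$. This explains why Ref.~\cite{CM} found no symmetry restoration at tree level.

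In the constrained model, the scalar masses $m_0$, gaugino masses $M_{1/2}$, trilinears $A_0$ and gauge couplings $g_U$ are universal at the unification scale. The $U(1)$ trace terms then vanish, and the one-loop running is~\cite{FS,FMPS}
\begin{equation}
16\pi^2\frac{d}{d\ln Q}\left(m_{\bar\eta}^2,\ m_\eta^2,\ m_i^2\right)=\Big(-\mathcal G,\ \ 4\sum_jy_j^2\Sigma_j-\mathcal G,\ \ 8y_i^2\Sigma_i-\tfrac14\mathcal G\Big).
\end{equation}
Here $\Sigma_i=m_\eta^2+2m_i^2+A_i^2$ and $\mathcal G=8|M_\lambda G^Te|^2$. The matrices $G$ and $M_\lambda$ contain the Abelian couplings and gaugino masses, and $e=(0,\sqrt{3/2})^T$ is the normalised charge of $\bar\eta$. Integration gives
\[
m_{\bar\eta}^2=m_0^2+C,\qquad \tfrac13\sum_im_i^2=m_0^2+\tfrac14C-\tfrac23(m_{\bar\eta}^2-m_\eta^2),\qquad C\ge0 .
\]
By eqs.~(\ref{hats}) and (\ref{tad}), $m_{\bar\eta}^2-m_\eta^2=\epsilon P-2\delta$. Hence
\begin{equation}\label{rge}
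\tfrac13\sum_i\hat m_i^2=m_0^2+\tfrac14C-\tfrac23\epsilon P+\tfrac{11}6\delta\ \le\ m_0^2+C+\delta=\hat m_{\bar\eta}^2 .
\end{equation}
We will also need a bound on $C$. The matrix of one-loop gauge coefficients has $\mathsf b_{11}=33/5$, $\mathsf b_{12}=6\sqrt{2/5}$ and $\mathsf b_{22}=9$~\cite{OPS}. With unified boundary conditions, $G$ is symmetric and commutes with $\mathsf b$. Moreover $16\pi^2dG/d\ln Q=\mathsf bG^3$ and $M_\lambda=M_{1/2}G^2/g_U^2$~\cite{FMPS}. Thus
\begin{equation}\label{Cbound}
C=2M_{1/2}^2\,e^T\mathsf b^{-1}\left(1-G^4/g_U^4\right)e\le3(\mathsf b^{-1})_{22}M_{1/2}^2=0.44\,M_{1/2}^2 .
\end{equation}

\section{The conservation of R-parity}

\subsection{A safe region}

\emph{The vacuum is stable at tree level if $\hat m_{\bar\eta}^2\ge0$ and every generation obeys the triangle inequalities
\begin{equation}\label{triangle}
m_+-m_-\ \le\ 2M\ \le\ m_++m_- .
\end{equation}
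In the constrained model with one-loop running, eq.~(\ref{triangle}) alone is sufficient.}

To see this, eliminate $\hat m^2$ and $X$ using eq.~(\ref{masses}). The result has the form of Heron's formula,
\begin{equation}
16M^2\left(\hat m^2-\tfrac14X^2\right)=\left[(m_++m_-)^2-4M^2\right]\left[4M^2-(m_+-m_-)^2\right].
\end{equation}
The two factors cannot both be negative, so eq.~(\ref{triangle}) is equivalent to $X^2\le4\hat m^2$. Every term of eq.~(\ref{sos}) is then non-negative. In the constrained model, $\hat m_i^2\ge0$ implies $\hat m_{\bar\eta}^2\ge0$ through eq.~(\ref{rge}).

If eq.~(\ref{triangle}) is strict and $\epsilon>0$, the minimum is also unique up to gauge transformations. Indeed, $\Delta V=0$ forces in turn $N=\tilde\nu=0$, $\xi=0$, $s_\beta H_d=c_\beta H_u^*$, $h=h_0$ and $|\eta|=\eta_0$.

\subsection{An unstable region}

\emph{A deeper R-parity-violating configuration exists at tree level unless every generation obeys
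\begin{equation}\label{converse}
(m_+-m_-)^2\le4M^2(1-\epsilon\kappa_-),\qquad (m_++m_-)^2\ge4M^2(1-\epsilon\kappa_+),\qquad
\kappa_\pm=\frac{g^2}{8y^2}\left(1\pm\sqrt{1+\frac{8y^2}{g^2}}\right).
\end{equation}}
At $\tan\beta'=1$ these conditions reduce to eq.~(\ref{triangle}).

For the derivation, keep the doublets at their vevs and take $\tilde\nu=\xi=0$ and $\eta=\rho\eta_0$ with $\rho\ge0$. Switch on one R-sneutrino, with its phase chosen so that $XN^2=-|X|t$. With $q_0=\epsilon\eta_0^2(1-\rho^2)$,
\begin{equation}\label{test}
\Delta V=\tfrac12g^2\left(q_0+\tfrac12t\right)^2+y^2t^2+t\,p(\rho),\qquad p(\rho)=\hat m^2+M^2\rho^2-M|X|\rho .
\end{equation}
It follows that
\begin{equation}
\inf_{t>0}\frac{\Delta V}{t}=p+\frac{g^2}{2}\left(q_0+|q_0|\sqrt{1+8y^2/g^2}\right)=p+\epsilon\kappa_\pm M^2(1-\rho^2),
\end{equation}
where the subscript is the sign of $1-\rho^2$. Stability requires this to be non-negative. Setting $m_\pm=a\pm b$, with $a>b\ge0$, we have
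\begin{equation}
p=(b-a\rho)^2+(a^2-M^2)(1-\rho^2)=(a-b\rho)^2+(b^2-M^2)(1-\rho^2).
\end{equation}
The choice $\rho=b/a$ gives $a^2\ge M^2(1-\epsilon\kappa_+)$. The choice $\rho=a/b$ gives $b^2\le M^2(1-\epsilon\kappa_-)$, which is trivial if $b=0$. These are the two inequalities in eq.~(\ref{converse}).

\subsection{The exact boundary}

The remaining points can also be decided, because all fields other than $N_i$ can be eliminated exactly. No sign is assumed for $\hat m_{\bar\eta}^2$ here. I use Sion's theorem~\cite{Sion}: $\min_x\sup_z=\sup_z\min_x$ for a continuous function that is convex in $x$ on a compact convex set and concave in $z$ on a convex set.

Consider first the doublets and L-sneutrinos, which enter only through $V_H$. Let $\cE(q)$ be the minimum of $V_H$ at fixed $q$, and let $m_\ell^2$ be the smallest eigenvalue of $\hat m_L^2$. We have
\begin{equation}
|s_\beta H_d-c_\beta H_u^*|^2=-|c_{2\beta}|(h+\ell)+|c_\beta H_d-s_\beta H_u^*|^2 .
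\end{equation}
At fixed $h+\ell$, the left side can be made to vanish if $h+\ell\ge0$, and the last square can be made to vanish otherwise. Therefore
\begin{equation}
\cE(q)=\min_{h\in\mathbb R,\ \ell\ge0}\ \max_{0\le\omega\le m_A^2|c_{2\beta}|}\left[-\omega(h+\ell)+m_\ell^2\ell+\tfrac12(\Delta D_Z)^2+\tfrac12(\Delta D_X)^2\right].
\end{equation}
The maximum is jointly convex in $(q,h,\ell)$, so $\cE$ is convex. To compute its Legendre transform $\cE^*(\lambda)=\sup_q[\lambda q-\cE(q)]$, trade $q$ for $\Delta D_X$ and move the extremum over $\omega$ outside by Sion's theorem. The suprema over $\Delta D_X$ and $h$ are those of parabolas. The one over $\ell$ is finite only for $\omega\le m_\ell^2-\lambda/2$. This gives
\begin{equation}\label{Estar}
\cE^*(\lambda)=\frac{\lambda^2}{2g^2}+\omega h_0+\frac{2}{g_Z^2}\left(\omega-\frac{\bar g\lambda}{2g}\right)^2\qquad(\lambda\le2m_\ell^2),
\end{equation}
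where $\omega$ is the point of the interval $[0,\min(m_A^2|c_{2\beta}|,\,m_\ell^2-\lambda/2)]$ nearest to $\bar g\lambda/(2g)-g_Z^2h_0/4$. For $\lambda>2m_\ell^2$, $\cE^*=+\infty$.

Next come the bileptons. Fix $N\ne0$ and introduce
\begin{equation}
\psi=\begin{pmatrix}\eta\\ \bar\eta^*\end{pmatrix},\qquad j^\dagger=(T,\,-\mu'F),\qquad K_\lambda=\begin{pmatrix}k^2P+\tau-\lambda&-kP\\-kP&P+\lambda\end{pmatrix}.
\end{equation}
The matrix $K_\lambda$ is positive on the bounded open interval $I\ni0$ where $\det K_\lambda=P(\tau-\epsilon\lambda)+\lambda(\tau-\lambda)>0$.

\emph{At fixed $N\neq0$, the minimum of $\Delta V$ over all other neutral fields equals $\sup_{\lambda\in I}\Phi(\lambda)$, where
\begin{equation}\label{Phi}
\Phi(\lambda)=\sum_i\hat m_i^2|N_i|^2+|F|^2+\lambda\left(\epsilon\eta_0^2+\tfrac12t\right)-\cE^*(\lambda)-\frac{P|T-k\mu'F|^2+\lambda|T|^2+(\tau-\lambda)\mu'^2|F|^2}{\det K_\lambda}.
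\end{equation}
The vacuum is stable at tree level if and only if this supremum is non-negative for all $N\ne0$.}

For the lower bound, insert $V_H\ge\cE(q)\ge\lambda q-\cE^*(\lambda)$ into eq.~(\ref{formA}). The dependence on the bileptons becomes $\psi^\dagger K_\lambda\psi+2\Rea(j^\dagger\psi)$. Its minimum lies at $\psi_\lambda=-K_\lambda^{-1}j$ and equals $-j^\dagger K_\lambda^{-1}j$, the last term of eq.~(\ref{Phi}). Thus $\Delta V\ge\Phi(\lambda)$.

To show equality, use a basis in which $K_0=1$ and $K_\lambda={\rm diag}(1+\lambda J_1,1+\lambda J_2)$, with $J_1<0<J_2$. There
\[
j^\dagger K_\lambda^{-1}j=\frac{|j_1|^2}{1+\lambda J_1}+\frac{|j_2|^2}{1+\lambda J_2}.
\]
If $j_1j_2\ne0$, the concave function $\Phi$ tends to $-\infty$ at both ends of $I$, so it has a maximum at some $\lambda_*\in I$. The derivative of the terms other than $-\cE^*$ is $q$ evaluated at $\psi_\lambda$. Hence $q_*=q(\psi_{\lambda_*})$ is a subgradient of $\cE^*$ at $\lambda_*$. Since $\cE$ is finite and convex, this means $\cE(q_*)=\lambda_*q_*-\cE^*(\lambda_*)$, and the lower bound is attained at $\psi_{\lambda_*}$.

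If a component of $j$ vanishes, replace it by a small nonzero number. This lowers $\Phi$, so the original supremum is at least the perturbed minimum. That minimum is continuous in $j$, because $K_0>0$ and $\cE\ge0$. Removing the perturbation completes the proof.

For three degenerate generations, as in the scan of Ref.~\cite{Basso}, the result simplifies. Now $T=AF$ and $\tau=4y^2t$, and at fixed $t$ the quantity $|F|^2$ covers the interval $[0,y^2t^2]$. Since $\Phi$ is affine in $|F|^2$, Sion's theorem allows us to minimise over it first. \emph{The vacuum is then stable at tree level if and only if
\begin{equation}\label{exact}
\hat m^2\ \ge\ \sup_{t>0}\ \inf_{\lambda\in I}\left\{\frac{\cE^*(\lambda)-\lambda\epsilon\eta_0^2}{t}-\frac\lambda2+y^2t\left[\frac{PX^2+\lambda A^2+(\tau-\lambda)\mu'^2}{P(\tau-\epsilon\lambda)+\lambda(\tau-\lambda)}-1\right]_+\right\},
\end{equation}
where $[x]_+=\max(x,0)$.} The search over twenty real fields has become a search over $t$, with a convex inner problem in one variable. As a check, at $\lambda=0$ the braces equal $[X^2/4-y^2t\,\hat m_{\bar\eta}^2/P]_+$, which reproduces the safe region.

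\subsection{Loop corrections}\label{loop}

Two Higgs bosons are light because $v\ll v_x$ and $\tan\beta'$ is close to one. In this regime the tree-level bilepton mass is
\begin{equation}
m_{\rm tree}^2=\zeta M_{Z'}^2c_{2\beta'}^2,\qquad \zeta=m_{A'}^2/\Omega^2,\qquad \Omega^2=m_{A'}^2+M_{Z'}^2,
\end{equation}
and its loop correction can be of the same size. I therefore count loops with a parameter $\hbar$ and take $\hbar\to0$ at fixed $\epsilon^2/\hbar$ and $v^2/\hbar$. The couplings, $v_x$, $\tan\beta$ and the heavy masses stay fixed, with $\hat m_{\bar\eta}^2>0$.

In the limit, $\Delta V$ has the flat direction $\bar\eta=\eta^*$, with all other fields zero. I label it by $u=|\eta|^2/\eta_0^2$. The loop expansion applies to bounded fields, so I restrict them to a fixed ball. It contains the flat direction up to $u_{\max}>\max_i(1,X_i^2/4M_i^2)$.

The D-terms vanish on the flat direction, so only a few masses depend on $u$. They are those of the $Z'$, the heavy bilepton scalar, the heavy neutrinos, the R-sneutrinos and three neutralinos. The neutralino mass matrix, in the basis of the two Abelian gauginos and $(\tilde{\bar\eta}-\tilde\eta)/\sqrt2$, is
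\begin{equation}
\mathcal M=\begin{pmatrix}M_{B}&M_{BB'}&0\\M_{BB'}&M_{B'}&\sqrt u\,M_{Z'}\\0&\sqrt u\,M_{Z'}&\mu'\end{pmatrix}.
\end{equation}
Let $V_1$ be the real part of the Landau-gauge $\overline{\rm DR}'$ one-loop potential~\cite{Martin}, and let $f(x)=x^2(\ln|x/Q^2|-3/2)$. Up to a constant,
\begin{align}
V_1(u)=\frac{\hbar}{64\pi^2}\Big\{&3f(uM_{Z'}^2)+f(m_{A'}^2+uM_{Z'}^2)-2\,{\rm Tr}f(\mathcal M^2)\nonumber\\
&+\sum_i\Big[\sum_\pm f\big(\hat m_i^2+uM_i^2\pm\sqrt u\,M_iX_i\big)-2f(uM_i^2)\Big]\Big\}.
\end{align}
The one-loop tadpoles are absorbed in $O(\hbar)$ shifts of the four soft Higgs masses, so that the input vevs stay stationary. On the flat direction these shifts add a term linear in $u$. Stationarity at $u=1$ fixes it, leaving
\begin{equation}
\bar V_1(u)=V_1(u)-V_1(1)-(u-1)V_1'(1).
\end{equation}
With $r=1+\bar g^2/g_Z^2$ for $u<1$ and $r=1$ for $u>1$, define
\begin{equation}\label{mstar}
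m_*^2=\sup_{0\le u\le u_{\max},\ u\ne1}\ \frac{-8\bar V_1(u)}{v_x^2(1-u)^2}\ \frac{r\,m_{A'}^2+uM_{Z'}^2}{\Omega^2}.
\end{equation}

\emph{For sufficiently small $\hbar$, with eq.~(\ref{triangle}) evaluated at $\hbar=0$, the following holds.}
\begin{enumerate}
\item \emph{If eq.~(\ref{triangle}) fails for some generation, the global minimum breaks R-parity.}
\item \emph{If it holds strictly for all generations and $m_{\rm tree}^2>m_*^2$, every global minimum conserves R-parity, and its bilepton vevs tend to the input values.}
\item \emph{If it holds strictly for all generations and $m_{\rm tree}^2<m_*^2$, the global minimum conserves R-parity but lies below the input vacuum.}
\end{enumerate}

In the first case, eq.~(\ref{test}) at $\rho=|X|/2M$ and small fixed $t$ is negative and of order $\hbar^0$. Every configuration with $N=0$ lies above $-O(\hbar)$, and the claim follows.

In the other two cases, a global minimum must have $\Delta V=O(\hbar)$. Every term of eq.~(\ref{sos}) is non-negative, so $t$ and $\ell$ are $O(\hbar)$, while $\xi$, $q$, $\Delta D_{Z,X}$ and $|H_{u,d}|^2$ are $O(\hbar^{1/2})$. The minimum thus approaches the flat direction.

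Setting the sneutrino fields to zero at such a point lowers $\Delta V$ by at least $[c-O(\hbar^{1/2})](t+\ell)$. Here $c>0$ is the smallest of $m_\ell^2$ and the $\hat m_i^2-X_i^2/4$. The loop term changes by only $O(\hbar)(t+\ell)$, for the following reason. The scalars that are massless on the flat direction are R-even. Their effective mass matrix, like that of the vectors, therefore changes at second order in the sneutrino fields, and $f$ is continuously differentiable. The remaining scalar and fermion terms are twice differentiable and even in these fields. Hence $N=\tilde\nu=0$ exactly at the minimum.

It remains to minimise over $\xi$ and the doublets. By continuity, the loop term is $\bar V_1(u)+o(\hbar)$. Also
\[
q=\epsilon\eta_0^2(1-u)+2\Rea(\eta\xi)+O(\hbar).
\]
For $\lambda=O(\hbar^{1/2})$, eq.~(\ref{Estar}) gives $\cE^*=r\lambda^2/2g^2+o(\hbar)$, where $r$ takes its larger value for $\lambda>0$. Thus $\cE=g^2q^2/2r+o(\hbar)$, with the larger $r$ for $q>0$. At the minimum of $P|\xi|^2+\cE(q)$, the sign of $q$ is that of $1-u$. Using $\epsilon\eta_0^2=-v_x^2c_{2\beta'}/2$, $P\to m_{A'}^2/2$ and $\eta_0\to v_x/2$, we find, uniformly in $u$,
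\begin{equation}
V_{\rm flat}(u)=\frac{m_{\rm tree}^2v_x^2}{8}\,\frac{\Omega^2(1-u)^2}{r\,m_{A'}^2+uM_{Z'}^2}+\bar V_1(u)+o(\hbar).
\end{equation}
If $m_{\rm tree}^2>m_*^2$, the leading term is continuous and positive for all $u\neq1$, so the minima tend to $u=1$. If $m_{\rm tree}^2<m_*^2$, it is negative somewhere. This establishes the last two cases.

The point $u=0$ in eq.~(\ref{mstar}) gives a bound of the Linde--Weinberg type. It provides an analytic condition for the restoration of $B-L$, the effect seen numerically in Ref.~\cite{CM}. The supertrace of the fourth powers of the masses is $\mathcal Su+{\rm const}$, with
\begin{equation}
\mathcal S=2M_{Z'}^2\left[m_{A'}^2-4(M_{B'}^2+M_{BB'}^2+\mu'^2+\mu'M_{B'})\right]+2\sum_iM_i^2(2\hat m_i^2+X_i^2).
\end{equation}
Hence $\bar V_1$ and $m_*$ have no explicit dependence on $Q$. At large $u$, $\bar V_1=\hbar\,\mathcal Su\ln u/64\pi^2+O(u)$. As $u_{\max}$ is raised, $m_*^2$ therefore stays bounded if $\mathcal S>0$ and grows logarithmically if $\mathcal S<0$.

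\section{Higgs phenomenology}

A light Higgs boson can decay into R-sneutrinos only if $m_-$ is below half its mass. By eq.~(\ref{converse}), tree-level stability imposes the sum rule
\begin{equation}\label{sumrule}
2M\sqrt{[1-\epsilon\kappa_+]_+}-m_-\ \le\ m_+\ \le\ 2M\sqrt{1-\epsilon\kappa_-}+m_- .
\end{equation}
For small $\epsilon\kappa_+$ and $m_-\ll M$, the heavier sneutrino must thus have about twice the mass of the heavy neutrino. The absence of tachyons imposes no such relation.

Stability also limits the decay rate. Take the limit of Sec.~\ref{loop} with $m_-^2=O(\hbar)$ for one generation and, as eq.~(\ref{sumrule}) requires, $2M-m_+=O(\hbar^{1/2})$. Introduce the light fields through
\[
\eta=\eta_0(1+\varphi/v_x),\qquad (H_u,H_d^*)=(s_\beta,c_\beta)H,\qquad \chi=\frac{|H|^2-v^2/2}{v},\qquad N^2=\pm\frac{\sigma^2}{2}.
\]
The upper sign refers to a CP-even sneutrino and the lower sign to a CP-odd one. The fields $\varphi,\chi,\sigma$ are $O(\hbar^{1/2})$, and we need the potential at order $\hbar^2$.

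With $E=M_{Z'}c_{2\beta'}\varphi-\frac12\bar gvc_{2\beta}\chi$, the terms of eq.~(\ref{sos}) that involve the heavy real field $\xi$ are
\begin{equation}\label{xiterms}
\tfrac12m_{A'}^2\xi^2\mp\mu'y\sigma^2\xi+\tfrac14y^2\sigma^4+\tfrac12\left(E+M_{Z'}\xi+\tfrac14g\sigma^2\right)^2 .
\end{equation}
Their minimum over $\xi$ is $\frac12\zeta E^2+\frac12wE\sigma^2+\frac14\lambda_\sigma\sigma^4$, where
\begin{equation}
w=\frac{gm_{A'}^2\pm4y\mu'M_{Z'}}{2\Omega^2},\qquad \lambda_\sigma=y^2+\frac{g^2}8-\frac{(gM_{Z'}\mp4y\mu')^2}{8\Omega^2}.
\end{equation}
Since eq.~(\ref{xiterms}) is non-negative, $w^2\le2\zeta\lambda_\sigma$. The two sums in eq.~(\ref{sos}) add $\frac12\sigma^2p(1+\varphi/v_x)$. Using $M\to yv_x$ and $2M-|X|=2(2M-m_+)+O(\hbar)$, we obtain
\begin{align}
V_{\rm light}&=\tfrac12m_s^2\varphi^2+m_{sd}^2\varphi\chi+\tfrac12m_d^2\chi^2+\tfrac12\sigma^2\left(m_-^2+c_s\varphi+c_d\chi+y^2\varphi^2\right)+\tfrac14\lambda_\sigma\sigma^4,\\
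m_{sd}^2&=-\tfrac12\zeta\bar gvM_{Z'}c_{2\beta}c_{2\beta'},\qquad c_s=2y(2M-m_+)+wM_{Z'}c_{2\beta'},\qquad c_d=-\tfrac12w\bar gvc_{2\beta}.
\end{align}
At this order loops affect only the squared masses. Thus $m_s^2=m_{\rm tree}^2+4V_1''(1)/v_x^2$, and $m_-$ now denotes the loop-corrected sneutrino mass. I leave the doublet entry $m_d^2$ free, so that it can include the large top and stop corrections.

\emph{At leading order, a stable vacuum requires
\begin{equation}\label{cbound}
|c_s|\ \le\ c_{\max}\equiv\sqrt{2\lambda_\sigma}\,m_s+2y\,m_- .
\end{equation}}
Indeed, at $\chi=0$, $V_{\rm light}\ge0$ for all $\sigma$ if and only if
\[
m_-^2+c_s\varphi+y^2\varphi^2+\sqrt{2\lambda_\sigma}\,m_s|\varphi|\ge0 .
\]
This holds for all $\varphi$ exactly when eq.~(\ref{cbound}) does. Similar arguments bound the cubic couplings of singlet extensions of the SM~\cite{singlet}.

The bound is nearly optimal. Minimising over all real $\chi$ gives a sufficient condition for $V_{\rm light}\ge0$ of the same form, with $m_s^2$, $c_s$ and $\lambda_\sigma$ shifted by $-m_{sd}^4/m_d^2$, $-c_dm_{sd}^2/m_d^2$ and $-c_d^2/2m_d^2$. All three shifts are $O(\bar g^2)$.

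Let $M_h=125$~GeV be the mass of the SM-like state. The mixing angle obeys $\tan\theta=m_{sd}^2/(m_s^2-M_h^2)$. A boson with interaction $\frac12c_{H_i}H_i\sigma^2$ has the width
\begin{equation}\label{width}
\Gamma(H_i\to\sigma\sigma)=\frac{c_{H_i}^2}{32\pi M_{H_i}}\sqrt{1-4m_-^2/M_{H_i}^2}
\end{equation}
for each light sneutrino.

\subsection{Normal hierarchy}

Here the heavier light boson $H_2$ is bilepton-like, and $c_{H_2}=c_s\cos\theta+c_d\sin\theta$. When the decay is open, $m_s\le M_{H_2}$ and $2m_-<M_{H_2}$. Eq.~(\ref{cbound}) then gives
\begin{equation}
|c_s|<\left(y+\sqrt{2y^2+g^2/4}\right)M_{H_2}<1.03\,M_{H_2}\qquad(y\le0.4,\ g=0.548).
\end{equation}
Without the stability requirement, this coupling could be of order $yM$, which is at the TeV scale. For small mixing, the width is at most about $1\%$ of $M_{H_2}$ per sneutrino. The channel can still dominate, because the SM modes are suppressed by $\sin^2\theta$.

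The sum rule is more restrictive. Take $y_i=0.4$, $\tan\beta'=1.1$ and $M_{Z'}=3.5$~TeV, which lie within the scan ranges given in Fig.~2 of Ref.~\cite{Basso}. Then $M=2.673$~TeV, $\epsilon=0.174$, $\kappa_+=0.773$ and $\kappa_-=-0.304$. For a tree-level mass $m_-\le100$~GeV, eq.~(\ref{sumrule}) requires
\begin{equation}
4.87~{\rm TeV}<m_+<5.59~{\rm TeV},\qquad \hat m^2=\tfrac12(m_+^2+m_-^2)-M^2>4.7~{\rm TeV}^2 .
\end{equation}
The same ranges have $m_0,M_{1/2}\le2$~TeV, for which eqs.~(\ref{rge}) and (\ref{Cbound}) give
\begin{equation}
\hat m^2\le m_0^2+0.11M_{1/2}^2+\tfrac{11}{12}M_{Z'}^2c_{2\beta'}<3.4~{\rm TeV}^2 .
\end{equation}
With one-loop running, any such point with so light a sneutrino is therefore unstable at tree level, whatever $A_0$ and $\tan\beta$ are. The gap between the two bounds is finite, so its neighbours are unstable too.

\subsection{Inverted hierarchy}

Here $H_2$ is the SM-like boson, and its decay into a stable sneutrino is invisible. Ref.~\cite{Basso} left the allowed range of this rate open. The coupling is $c_{H_2}=c_d\cos\theta-c_s\sin\theta$, so vacuum stability confines it to
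\begin{equation}\label{range}
\left|c_{H_2}-c_d\cos\theta\right|\le c_{\max}|\sin\theta| .
\end{equation}
Eq.~(\ref{width}) converts this into a range of widths. The centre and the size of the interval both vanish with the gauge kinetic mixing.

The invisible width vanishes when $c_s=c_d\cot\theta$. At that point,
\begin{equation}
|c_s|=\frac{|w|\,|m_s^2-M_h^2|}{\sqrt\zeta\,m_{\rm tree}}\le\sqrt{2\lambda_\sigma}\,\frac{|m_s^2-M_h^2|}{m_{\rm tree}} .
\end{equation}
This satisfies eq.~(\ref{cbound}) whenever $|m_s^2-M_h^2|\le m_sm_{\rm tree}$, for example for $m_s\simeq m_{\rm tree}\simeq100$~GeV. For such spectra, eq.~(\ref{cbound}) and limits on the invisible width cannot by themselves exclude a sneutrino lighter than $M_h/2$.

\section{Conclusions}

I have replaced the point-by-point search for the neutral vacuum of the BLSSM with analytic criteria. At tree level, the triangle inequalities~(\ref{triangle}) define a safe region and eq.~(\ref{converse}) is necessary for stability. Eqs.~(\ref{Phi}) and (\ref{exact}) give the exact boundary. In the limit of light Higgs bosons, the interior of the safe region survives at one loop if the tree-level bilepton mass exceeds $m_*$.

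For the Higgs sector, the sneutrino channels of Ref.~\cite{Basso} come with a testable relation between the heavy neutrino and sneutrino masses, eq.~(\ref{sumrule}). Their couplings are bounded by eqs.~(\ref{cbound}) and (\ref{range}).

The tree-level criteria are exact for the potential considered. The one-loop criterion and the coupling bounds hold at leading order in $\epsilon$, $v/v_x$ and the loop expansion. For $1.05\le\tan\beta'\le1.15$, $\epsilon$ lies between about $0.09$ and $0.24$, so points near the one-loop boundary still need a numerical check. A point that fails these criteria may also have a long-lived false vacuum, which only a tunnelling calculation can decide.

\end{document}
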